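\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathbf T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\SU}{\mathcal{SU}_C(2)}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\thick}{\operatorname{thick}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
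\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{The noncommutative resolution of $\mathcal{SU}_C(2)$ without weaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sink and Tevelev decomposed the noncommutative resolution of the moduli space
$\SU$ of rank $2$ bundles with trivial determinant into derived categories of
even symmetric powers of the curve $C$. We give a short proof of their theorem,
including generation and strong crepancy in even genus. The blocks are
characterized by their weights at split bundles. Full faithfulness,
semiorthogonality and generation then all come from the stack of bundles with a
section, stratified by the number of zeros of the section. The argument needs no
flips, no braids of mutations and no representation theory of loop groups.
\end{abstract}

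\maketitle

\section{Introduction}

Fix a smooth projective curve $C$ over $\mathbb C$ of genus $g\ge2$. The moduli
space $\SU$ of semistable rank $2$ bundles on $C$ with trivial determinant is a
projective variety of dimension $3g-3$, singular when $g\ge3$. Following
Kuznetsov \cite{Kuz}, a \textit{noncommutative resolution} of a projective
variety $X$ will mean an admissible subcategory $\cD$ of the derived category of
a smooth projective variety, together with a functor $\pi_*:\cD\to D^b(X)$ and a
left adjoint $\pi^*:\Perf(X)\to\cD$ such that $\pi_*\pi^*\cong\mathrm{Id}$. It is
\textit{strongly crepant} if it is $\Perf(X)$-linear and the identity is a Serre
functor relative to $X$. The purpose of this paper is to give a simple proof of
the following theorem.

\begin{thm}[{Sink--Tevelev \cite[Theorem 1.1]{ST}}]\label{thm:ncr}
The category $\cD$ attached to $\SU$ by the construction of P\u adurariu and
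\v Spenko--Van den Bergh \cite{Pad,SV} is a noncommutative resolution, and is
admissible in the derived category of the Kirwan resolution. It has a
semiorthogonal decomposition consisting of four copies of $D^b(\Sym^{2k}C)$ for
each $0\le 2k\le g-2$ and, if $g$ is odd, two copies of $D^b(\Sym^{g-1}C)$. For
even $g$, the resolution is strongly crepant.
\end{thm}

The decomposition is written out in Theorem~\ref{thm:main}, which covers the
twisted version of $\cD$ from \cite[Section~4]{ST} at no extra cost.

The proof in \cite{ST} builds on the odd degree case \cite{TT,Tev}. It carries
the Be\u\i linson collection across the flips of Thaddeus \cite{Tha} and
rearranges the result by four patterns of mutations (the Farey Twill, Cross Warp,
Broken Loom and Plain Weave), which rest on the vanishing theorems of
\cite{TT,Tev}. A second approach is due to Xu and Yau \cite{XY} and was extended
to other groups by Xu \cite{Xu}; see also \cite{LM}. It decomposes the derived
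category of the stack $\Bun$ of all bundles using Borel--Weil--Bott theory for
loop groups and representations of current groups, and then restricts to the
semistable locus. There it gives a semiorthogonal collection, but not generation.
To our knowledge, \cite{ST} contains the only previous proof that the blocks
generate $\cD$.

Like Xu and Yau, we start on $\Bun$. The new point is to work with the category
$\T_n$ of \textit{all} perfect complexes whose weights at every split bundle
$L\oplus L^{-1}$ belong to $\{-n,-n+2,\dots,n\}$. Membership in $\T_n$ is easy to
test, and these categories are visibly compatible with duals and tensor products.
We study them on the stack $\cZ$ of nonzero maps $L\to E$, stratified by the
number of zeros. There are two main steps.
\begin{enumerate}[label=(\arabic*)]
\item On $\T_n$, the top weight space at $L\oplus L^{-1}$ is corepresented by
$\Sym^nR\Gamma(C,E\otimes L^{-1})$, because only the open stratum of $\cZ$
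contributes to the relevant cohomology. This one formula gives
$\T_n=\langle\T_{n-2},D^b(\Sym^nC)\rangle$.
\item The pullback to $\cZ$ of an object of $\cD$ is generated by twists of
complexes coming from the closures of the strata. By the cohomology of projective
space, their pushforwards lie in the span of four twists of the categories
$\T_n$. This gives generation.
\end{enumerate}
Since $\T_n$ is defined by weights, the pushforwards in (2) never have to be
identified or put in order. This is why no weaving is needed. We do not recover
the explicit mutations of \cite{ST}, which go beyond Theorem~\ref{thm:ncr}.

Several ingredients are borrowed, although we prove what we need about them. The
kernels are the tensor bundles of \cite{LN,TT}. The stack $\cZ$ is a fiber of
Drinfeld's compactification \cite{BG}, and is the stack of pairs used in
\cite{KT,ST}. The complexes in (2) are the analogues on $\cZ$ of the blocks
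$\cD^k_i$ of \cite{Tev,ST}. The pushforward formula is a case of Jiang's
generalization of Serre's theorem \cite{Jia}, and special cases occur in
\cite{Tev,ST}. The window lemmas are forms of results of Teleman,
Halpern-Leistner and Ballard--Favero--Katzarkov \cite{Tel,HL,BFK}. The argument
for crepancy is essentially that of \cite{ST}.

Apart from Grothendieck duality and standard facts on moduli of bundles, we quote
only the following.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q:pic} The determinant line bundle $\theta$ generates
$\Pic(\Bun)\cong\mathbb Z$ \cite{LS}. It descends to $\SU$, which is Gorenstein
with canonical bundle $\theta^{-4}$ \cite{DN}.
\item\label{q:thaddeus} Pairs $(F,s)$, where $F$ is a semistable rank $2$ bundle
with fixed determinant of degree $2g$ and $s$ is a nonzero section with fewer
than $g$ zeros, have a smooth projective fine moduli space $M$ of dimension
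$3g-2$ \cite{Tha}.
\item\label{q:gen} If $Y$ is smooth and projective, the powers of an ample line
bundle generate $D^b(Y)$ as a thick subcategory \cite[Theorem~4]{Orl}, and every
cohomological functor of finite type on $D^b(Y)$ is representable
\cite[Theorem~1.1]{BV}. In particular, a fully faithful image of $D^b(Y)$ in an
Ext-finite triangulated category is admissible.
\item\label{q:kirwan} Let $\cX$ be a symmetric stack whose good moduli space
morphism has affine diagonal and is generically an isomorphism. The resolution of
\cite{Pad} consists of the objects of $D^b(\cX)$ whose weights at every
$\lambda:B\Gm\to\cX$ have absolute value at most $n_\lambda/2$, where $n_\lambda$
is the weight of $\det(\lambda^*\mathbb L_\cX)^{>0}$. It is admissible in the
derived category of the Kirwan resolution \cite[Theorem~1.1, Section~3.3]{Pad}.
\end{enumerate}
The last item is used only for the assertions of Theorem~\ref{thm:ncr} that
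mention \cite{Pad,SV} and the Kirwan resolution.

Step (1) occupies Section~\ref{sec:bun}. Section~\ref{sec:ss} contains the
precise main result and step (2). The window lemmas are proved in
Section~\ref{sec:windows}.

Throughout, functors are derived, evident pullbacks are suppressed, and $\otimes$
is often omitted next to a line bundle. We write $\thick(\mc G)$ for the smallest
triangulated subcategory that contains $\mc G$ and is closed under summands.
\textit{Intervals advance in steps of two}: for $u\equiv v\pmod 2$ we put
$[u,v]=\{u,u+2,\dots,v\}$, which is empty if $u>v$.

\section{Semiorthogonal decompositions on the stack of all bundles}\label{sec:bun}

\begin{ntn}\label{ntn:bun}
Let $\Bun$ be the smooth stack of rank $2$ bundles on $C$ with trivialized
determinant, $\cE$ the universal bundle, and $\theta=(\det\pr_*\cE)^{-1}$, where
$\pr$ is the projection along $C$. A line bundle $L$ on $C$ defines
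$\nu_L:B\Gm\to\Bun$ by letting $\Gm$ act on $L\oplus L^{-1}$ with weights
$(1,-1)$. The \textit{weights of $F\in\Perf(\Bun)$ at $L$} are the integers $w$
for which the weight component $(\nu_L^*F)_w$ is nonzero. The weights at $L^{-1}$
are their negatives. By Riemann--Roch, $\theta$ has weight $-2\deg L$ at $L$, so
by \ref{q:pic} a line bundle on $\Bun$ is determined by its weights. Put
$$\T_n=\{F\in\Perf(\Bun):\text{the weights of $F$ at every $L$ lie in }[-n,n]\}.$$
Then $\T_{n-2}\subset\T_n$, $\T_n^\vee=\T_n$ and $\T_n\otimes\T_{n'}\subset\T_{n+n'}$.
For $n<0$ we have $\T_n=0$, because supports are closed and every bundle
specializes to a split one.

For a bundle, or family of bundles, $G$ on $C$, let
$G^{\boxtimes n}=(\tau_*(G\boxtimes\dots\boxtimes G))^{\mathfrak S_n}$, where
$\tau:C^n\to\Sym^nC$ is the quotient map. Since $\tau$ is finite and flat, this
is a vector bundle whose formation commutes with base change. Let
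$$\Phi_n:D^b(\Sym^nC)\to\Perf(\Bun)$$
be the Fourier--Mukai functor with kernel $\cE^{\boxtimes n}$. By base change, it
takes values in $\T_n$.
\end{ntn}

This section is devoted to the following result.

\begin{thm}[cf.~\cite{XY,Xu}]\label{thm:T}
For $n\ge0$, the functor $\Phi_n$ is fully faithful and there is a semiorthogonal
decomposition $\T_n=\langle\T_{n-2},\Phi_nD^b(\Sym^nC)\rangle$.
\end{thm}

\subsection{Strata and windows}
All strata in this paper have the same simple shape.

\begin{dfn}\label{dfn:stratum}
Let $\cX$ be a smooth stack of finite type with affine diagonal, and let $Y$ be a
smooth quasi-projective variety. A \textit{stratum of codimension $c$ with center
$Y$} is a closed substack $i:S\hookrightarrow\cX$ with the following properties.
\begin{enumerate}
\item $S$ is the vector bundle stack $[V_1/V_0]$ of a map $V_0\to V_1$ of vector
bundles of weight $2$ on $Y\times B\Gm$. We write $p:S\to Y\times B\Gm$ for the
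projection and $\sigma$ for the zero section.
\item The normal bundle $N_S$ has rank $c$, and $\sigma^*N_S$ has weight $-2$.
\end{enumerate}
For $F$ in $D^b(\cX)$ or $D^b(S)$, write $\sigma^*(F|_S)=\bigoplus_w F_w$. The
\textit{weights of $F$ along $S$} are the $w$ with $F_w\ne0$.
\end{dfn}

\begin{prp}\label{prp:windows}
Let $S\subset\cX$ be a stratum of codimension $c$ and let $U=\cX\smallsetminus S$.
The case $c=0$, $U=\varnothing$ is allowed. All weights are taken along $S$.
\begin{enumerate}
\item If $F\in D^b(S)$ has weights $\le0$, then $R\Gamma(S,F)\cong R\Gamma(Y,F_0)$
by restriction. If $F\in D^b(S)$ has the single weight $w$, then $F\cong p^*F_w$.
\item If $F\in D^b(\cX)$ has weights $<2c$, then $R\Gamma(\cX,F)\cong R\Gamma(U,F)$
by restriction.
\item If the weights of $F\in D^b(\cX)$ are congruent to $u$ modulo $2$, there is
$F'\in D^b(\cX)$ with weights in $[u,u+2c-2]$ such that $F'|_U\cong F|_U$.
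\item Suppose $[u,v]$ has at least $c$ elements. Let $\mc G\subset D^b(\cX)$ be a
collection of objects with weights in $[u,v]$ which contains $i_*p^*P$ for every
$P\in D^b(Y\times B\Gm)$ of a single weight $w\in[u,v-2c]$. If $F\in D^b(\cX)$ has
weights in $[u,v]$ and $F|_U\in\thick(\mc G|_U)$, then $F\in\thick(\mc G)$.
\end{enumerate}
\end{prp}

The proof is deferred to Section~\ref{sec:windows}. Condition (a) of the
definition arises as follows. Let $\cL$ be a line bundle on $C\times Y$, and give
it weight $1$. The stack over $Y\times B\Gm$ of extensions
$0\to\cL\to E\to\cL^{-1}\to0$ is then $[V_1/V_0]$, where $[V_0\to V_1]$ represents
the weight $2$ complex $\pr_*\cL^2$.

\subsection{The stack of pairs}

\begin{ntn}\label{ntn:pairs}
Let $Y$ be a smooth projective variety and $\cL$ a line bundle on $C\times Y$ of
degree $e$ along $C$. The perfect complex $K_\cL=\pr_*(\cE\otimes\cL^{-1})$ on
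$Y\times\Bun$ has rank $r=2(1-g-e)$. Let $\cZ_\cL$ be the stack of triples
consisting of $y\in Y$, $E\in\Bun$ and a line $\langle s\rangle\subset\Hom(\cL_y,E)$.
It carries the tautological line bundle $\cO(-1)$ and a proper representable map
$\zeta_\cL:\cZ_\cL\to\Bun$.
\end{ntn}

\begin{lem}\label{lem:push}
The stack $\cZ_\cL$ is smooth of dimension $\dim(Y\times\Bun)+r-1$. For
$P\in D^b(Y)$ and $n\in\mathbb Z$ there is an exact triangle
$$Q'\to\zeta_{\cL*}(P\otimes\cO(n))\to Q''\to,\qquad
Q'\in\T_n,\quad Q''\in\theta^{-1}\T_{-n-r}.$$
If $Y$ is a point and $P=\cO$, then $Q'=\Sym^nK_\cL^\vee$. In that case
$\zeta_{\cL*}\cO\cong\cO$ if $r>0$, and $\zeta_{\cL*}\cO(-2)\cong\theta^{-1}[-1]$
if $r=2$.
\end{lem}

\begin{proof}
Over a finite type open substack of $\Bun$, represent $K=K_\cL$ by a complex of
vector bundles $[A\to B]$ in degrees $0,1$, of ranks $\alpha\ge2$ and
$\beta=\alpha-r$. Then $\cZ_\cL$ is the zero locus of a section of $B(1)$ on the
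bundle of lines $\mathbb P(A)$. At $(y,E,s)$, the cokernel of the derivative of
this section is a quotient of the cokernel of the map
$H^1(\mathfrak{sl}(E))\to H^1(E\otimes\cL_y^{-1})$ given by evaluation on $s$.
This map is onto, because $\mathfrak{sl}(E)\to E\otimes\cL_y^{-1}$ is generically
onto. So the section is transverse, which proves the first assertion.

Resolve $\cO(n)$ by the Koszul complex with terms $\bigwedge^qB^\vee(n-q)$ and
push it forward to $Y\times\Bun$. The terms with $q\le n$ have direct images in
degree $0$ only, and these form $\Sym^nK^\vee$. (Negative symmetric powers are
zero.) The other terms have direct images in degree $\alpha-1$ only, equal to
$$\textstyle\bigwedge^qB^\vee\otimes\Sym^{q-n-\alpha}A\otimes\det A\ \cong\
\bigwedge^{\beta-q}B\otimes\Sym^{q-n-\alpha}A\otimes\det K,$$
and these form $\Sym^{-n-r}K\otimes\det K[1-r]$. The map from $\Sym^nK^\vee$ to
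the direct image of $\cO(n)$ is induced by the tautological map $\cO(-1)\to K$.
It is therefore defined over all of $Y\times\Bun$, and we have computed its cone
over every finite type open substack of $\Bun$.

On pulling back along $\mathrm{id}_Y\times\nu_L$, the complex $K$ has weights in
$\{\pm1\}$ and $\det K$ has weight $2\deg L$, as does $\theta^{-1}$. Tensoring
with $P$ and pushing forward along $Y$ creates no new weights, so we obtain the
triangle. Finally, let $Y$ be a point and $P=\cO$. If $n=0$ and $r>0$, then
$Q''=0$. If $n=-2$ and $r=2$, then $Q'=0$, and $Q''[1]$ is a line bundle with the
weights of $\theta^{-1}$.
\end{proof}

\begin{ntn}\label{ntn:strata}
Given a line bundle $L$ of degree $-m$ on $C$, write $\zeta:\cZ\to\Bun$ for
$\zeta_L:\cZ_L\to\Bun$. Let $\cZ_{\le k}\subset\cZ$ be the locus where $s$ has at
most $k$ zeros, counted with multiplicity. Let $\Delta\subset C\times\Sym^kC$ be
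the universal divisor. Composition with $L\to L(D)$, for $D\in\Sym^kC$, defines a
proper map
$$\iota_k:\cZ_{L(\Delta)}\to\cZ$$
over $\Bun$, compatible with $\cO(1)$. Its image is the complement of
$\cZ_{\le k-1}$, so the loci $\cZ_{\le k}$ are open.
\end{ntn}

\begin{lem}\label{lem:strata}
Over $\cZ_{\le k}$, the map $\iota_k$ is the inclusion of a stratum $S_k$ of
codimension $k$ with center $\Sym^kC$. The point $D$ of the center lies over
$\nu_{L(D)}$. Moreover:
\begin{enumerate}
\item along $S_k$, the line bundles $\cO(1)$ and $\theta$ have weights $-1$ and
$2(m-k)$;
\item for $P\in D^b(\Sym^kC)$, the weights of $\iota_{k*}P$ along every $S_l$ lie
in $[0,2k]$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimage $S_k$ of $\cZ_{\le k}$ is the locus where $L(D)\to E$ is a
subbundle. It is the stack of extensions described after
Proposition~\ref{prp:windows}, with $\cL=L(\Delta)$ and with $\cO(-1)$ as the
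weight $1$ character. This gives (a), and shows that $\cZ_{\le k}$, being the
union of $S_0,\dots,S_k$, has finite type. The fiber of $\iota_k$ over $(E,s)$ is
the Hilbert scheme of length $k$ subschemes of the zero scheme of $s$. Over
$\cZ_{\le k}$ it is empty or a reduced point. Hence the proper map
$S_k\to\cZ_{\le k}$ is a closed immersion.

Inside $\Sym^kC\times\cZ$, the stack $\cZ_{L(\Delta)}$ is the zero locus of the
section $s|_\Delta$ of the rank $2k$ bundle
$$W=\pr_*\bigl((\cE\otimes L^{-1})|_\Delta\bigr)\otimes\cO(1).$$
By Lemma~\ref{lem:push} it is smooth of codimension $2k$. Over the center of any
$S_l$, the bundle $W$ has weights $0$ and $-2$, each with multiplicity $k$. The
terms $\bigwedge^qW^\vee$ of the Koszul resolution thus have weights in $[0,2k]$,
and (b) follows by base change. Finally, in the exact sequence
$0\to T_{\Sym^kC}\to W\to N_{S_k}\to0$ on $S_k$, the first term has rank $k$ and
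weight $0$. So $N_{S_k}$ has rank $k$ and weight $-2$.
\end{proof}

\subsection{Proof of the decomposition}
The cohomology of $\cZ$ is the homotopy limit of that of the $\cZ_{\le k}$, and
the center of $S_0$ is a point. Hence Proposition~\ref{prp:windows}(a,b) gives the
following rule. If $G\in\Perf(\cZ)$ has weights $\le0$ along $S_0$ and weights
$<2k$ along $S_k$ for all $k\ge1$, then restriction to the center of $S_0$ is an
isomorphism
\begin{equation}\label{eq:rule}
R\Gamma(\cZ,G)\cong G_0 .
\end{equation}
We apply it three times.

\begin{lem}\label{lem:key}
Let $n\ge0$ and $F\in\T_n$.
\begin{enumerate}
\item $R\Gamma(\Bun,\theta^{-1}F)=0$.
\item If $n<2g-2$, then $R\Gamma(\Bun,\theta^{-2}F)=0$.
\item Let $L$ be any line bundle on $C$, and let $s\in H^0(\nu_L^*K_L)$ be the
inclusion $L\to L\oplus L^{-1}$. Applying $\nu_L^*$ and evaluating on $s^n$ gives
an isomorphism $R\Hom(\Sym^nK_L,F)\cong(\nu_L^*F)_n$.
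\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $L$ of degree $-m$ with $m\ge g$ and $2m>n$. Then $r>0$, so
$\zeta_*\cO\cong\cO$ and we may compute on $\cZ$. For every $k\ge0$, the weights
of $\theta^{-1}F$ along $S_k$ are at most $n-2m+2k<2k$. Thus \eqref{eq:rule}
gives zero.

(b) Take $m=g$, so that $r=2$ and
$R\Gamma(\Bun,\theta^{-2}F)\cong R\Gamma(\cZ,\theta^{-1}F(-2))[1]$. The weights
of $\theta^{-1}F(-2)$ along $S_k$ are at most $n-2g+2k+2<2k$, and
\eqref{eq:rule} again gives zero.

(c) By Lemma~\ref{lem:push} and (a), the cone of
$F\otimes\Sym^nK_L^\vee\to F\otimes\zeta_*\cO(n)$ has no cohomology. Therefore
evaluation on the tautological map $\cO(-n)\to\Sym^nK_L$ identifies
$R\Hom(\Sym^nK_L,F)$ with $R\Gamma(\cZ,F(n))$. The weights of $F(n)$ are $\le0$
along every $S_k$, so \eqref{eq:rule} applies. At the center of $S_0$, the
tautological map is $s^n$, and $F(n)_0=(\nu_L^*F)_n$.
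\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Put $P_L=(L^{-1})^{\boxtimes n}$. This is the line bundle on $\Sym^nC$ obtained
from $L^{-1}\boxtimes\dots\boxtimes L^{-1}$ by descent. As $L$ varies, these
include all powers of an ample line bundle, so they generate $D^b(\Sym^nC)$ by
\ref{q:gen}. The K\"unneth formula gives
$$\Phi_n(P_L)\cong(K_L^{\otimes n})^{\mathfrak S_n}=\Sym^nK_L.$$
The weight $n$ part of $(L\oplus L^{-1})^{\boxtimes n}$ is $P_L^{-1}$, so
$(\nu_L^*\Phi_nP)_n\cong R\Hom(P_L,P)$ naturally in $P$. For $P=P_L$, this
isomorphism sends $s^n$ to the identity. By naturality, the composition
$$R\Hom(P_L,P)\xrightarrow{\ \Phi_n\ }R\Hom(\Sym^nK_L,\Phi_nP)
\longrightarrow(\nu_L^*\Phi_nP)_n\cong R\Hom(P_L,P)$$
is the identity. The second arrow is an isomorphism by Lemma~\ref{lem:key}(c),
hence so is the first. As the $P_L$ generate, $\Phi_n$ is fully faithful.

Let $F\in\T_n$. By Lemma~\ref{lem:key}(c), the cohomology of $R\Hom(\Phi_nP,F)$
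has finite total dimension for $P=P_L$, and therefore for all $P$. By
\ref{q:gen}, the functor $\Hom(\Phi_n(-),F)$ is represented by an object $P'$.
The cone $F'\in\T_n$ of $\Phi_nP'\to F$ is right orthogonal to the image of
$\Phi_n$. By Lemma~\ref{lem:key}(c) once more, $n$ is not a weight of $F'$ at any
$L$. Replacing $L$ by $L^{-1}$ shows that $-n$ is not a weight either, so
$F'\in\T_{n-2}$. Conversely, the same lemma shows that $\T_{n-2}$ is right
orthogonal to every $\Phi_n(P_L)$, hence to the image of $\Phi_n$.
\end{proof}

\section{Restriction to semistable bundles}\label{sec:ss}

\subsection{Main result}

\begin{ntn}\label{ntn:ss}
Let $\cN\subset\Bun$ be the semistable locus and $\pi:\cN\to\SU$ its good moduli
space. The functor $\pi_*$ is exact and preserves coherence, and $\pi_*\cO=\cO$.
In particular, $D^b(\cN)$ is Ext-finite. A complex has \textit{parity}
$\epsilon\in\{0,1\}$ if the automorphism $-1$ of the universal bundle acts on it
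by $(-1)^\epsilon$. All its weights are then congruent to $\epsilon$ modulo $2$.

Fix $\epsilon$. Let $a\le g-2$ and $b\le g-1$ be the largest integers with these
bounds that are congruent to $\epsilon$. Thus $(a,b)$ is $(g-2,g-2)$ or
$(g-3,g-1)$, and in both cases
\begin{equation}\label{eq:ab}
a+b=2g-4 .
\end{equation}
Let $\cD_\epsilon\subset D^b(\cN)$ consist of the objects of parity $\epsilon$
whose weights at every $L$ of degree $0$ lie in $[-b,b]$. It is stable under
tensoring with $\theta^{\pm1}$. We put $\cD=\cD_0$.
\end{ntn}

\begin{thm}\label{thm:main}
Restriction to $\cN$ is fully faithful on $\T_b$, and there is a semiorthogonal
decomposition
\begin{equation}\label{eq:main}
\cD_\epsilon=\langle\theta^{-1}\T_a,\ \T_b,\ \theta\T_b,\ \theta^2\T_a\rangle .
\end{equation}
\end{thm}

From now on, $\cZ$ is formed with a fixed $L$ of degree $-g$, so $r=2$. A
subbundle $L(D)$ of a semistable bundle has degree at most $0$, and an extension
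of line bundles of degree $0$ is semistable. Hence
$$S_g\subset\cZ^{ss}:=\zeta^{-1}(\cN)\subset\cZ_{\le g}.$$
The bundle $\cE\otimes L^{-1}\otimes\cO(1)$ with its tautological section makes
$\cZ^{ss}\smallsetminus S_g$ a $\mu_2$-gerbe over the space $M$ of
\ref{q:thaddeus}. The pullback of an object $F\in D^b(\cN)$ of parity $0$
descends to an object $F_M\in D^b(M)$. Let $f:M\to\SU$ be the forgetful map. The
next two statements are proved in Subsections~\ref{sub:gen} and~\ref{sub:dual}.

\begin{prp}[Generation]\label{prp:gen}
$\cD_\epsilon$ is contained in the thick subcategory of $D^b(\cN)$ generated by
the restrictions of $\theta^{-1}\T_a$, $\T_b$, $\theta\T_b$ and $\theta^2\T_a$.
\end{prp}

\begin{lem}[{Duality, cf.~\cite[Section 3.1]{ST}}]\label{lem:dual}
Let $F\in D^b(\cN)$ have parity $0$ and weights of absolute value at most $n$ at
all line bundles of degree $0$.
\begin{enumerate}
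\item If $n\le2g-2$, the natural map $\pi_*F\to f_*F_M$ is an isomorphism.
\item If $n\le2g-4$, then $R\mc Hom(\pi_*F,\cO)\cong\pi_*(F^\vee)$ functorially in
$F$, and
$$R\Gamma(\cN,F)^\vee\cong R\Gamma(\cN,\theta^{-4}F^\vee)[3g-3].$$
\end{enumerate}
\end{lem}

We also need the Harder--Narasimhan stratification \cite{AB}. For $m\ge0$, let
$\Bun_{\le m}$ be the finite type open substack of bundles with no line subbundle
of degree greater than $m$, so $\Bun_{\le0}=\cN$. For $m\ge1$, the complement of
$\Bun_{\le m-1}$ in $\Bun_{\le m}$ is the stack $H_m$ of extensions
$0\to L'\to E\to L'^{-1}\to0$ with $\deg L'=m$, and its normal space is
$H^1(L'^{-2})$. Thus $H_m$ is a stratum of codimension $2m+g-1$ with center
$\Pic^mC$. The weights along $H_m$ are the weights at line bundles of degree $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\in\T_n$. The weights of $\theta^{-j}F$ along $H_m$ are at most $n+2jm$.
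This is less than $2(2m+g-1)$ for all $m\ge1$ if $j\in\{0,1\}$ and $n\le2g-2$, or
if $j=2$ and $n\le2g-4$. In these cases
$R\Gamma(\Bun,\theta^{-j}F)\cong R\Gamma(\cN,\theta^{-j}F)$ by
Proposition~\ref{prp:windows}(b). Since $\T_b^\vee\otimes\T_b\subset\T_{2b}$, the
case $j=0$ gives full faithfulness. For even $n$ we also obtain
\begin{equation}\label{eq:van}
R\Gamma(\cN,\theta^{-j}F)=0\qquad\text{if $j=1$ and $n\le2g-2$, or if
$j\in\{2,3\}$ and $n\le2g-4$.}
\end{equation}
Indeed, the cases $j=1,2$ follow from Lemma~\ref{lem:key}(a,b), and
Lemma~\ref{lem:dual}(b) reduces the case $j=3$ to the case $j=1$ for $F^\vee$.

Consider $R\Hom$ from a term of \eqref{eq:main} to the term $j$ places to its
left. It has the form $R\Gamma(\cN,\theta^{-j}F)$, with $F\in\T_{2b}$ if $j=1$
and $F\in\T_{a+b}$ if $j=2,3$. It vanishes by \eqref{eq:ab} and \eqref{eq:van}.
So the four terms are semiorthogonal. They lie in $\cD_\epsilon$, since a summand
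of the wrong parity of an object of $\T_b$ has no weights and hence is zero. By
Theorem~\ref{thm:T} and \ref{q:gen}, they span an admissible, and therefore
thick, subcategory. It equals $\cD_\epsilon$ by Proposition~\ref{prp:gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ncr}]
Take $\epsilon=0$. By Theorem~\ref{thm:T}, for even $n$ the category $\T_n$ has
one block $D^b(\Sym^{2k}C)$ for each $0\le2k\le n$. We have $(a,b)=(g-2,g-2)$ for
even $g$ and $(a,b)=(g-3,g-1)$ for odd $g$. So \eqref{eq:main} gives the stated
multiplicities.

For $A,B\in\cD$, the weights of $A^\vee\otimes B$ have absolute value at most
$2b\le2g-2$. By Lemma~\ref{lem:dual}(a), the functor $A\mapsto A_M$ embeds $\cD$
in $D^b(M)$. The image is admissible because each block is. The functor $\pi^*$
takes $\Perf(\SU)$ into $\cD$, it is left adjoint to $\pi_*$, and
$\pi_*\pi^*\cong\mathrm{Id}$. Thus $\cD$ is a noncommutative resolution. It is
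$\Perf(\SU)$-linear because pullbacks have weight $0$. If $g$ is even, then
$2b=2g-4$, and Lemma~\ref{lem:dual}(b) gives a functorial isomorphism
$$R\mc Hom(\pi_*R\mc Hom(A,B),\cO)\cong\pi_*R\mc Hom(B,A).$$
This says that the identity is a relative Serre functor.

It remains to compare $\cD$ with the category in \ref{q:kirwan}, as is done in
\cite{ST}. Objects of parity $0$ form the derived category of the rigidification
$\mathbb N$ of $\cN$ by $\mu_2$. This stack is smooth with affine diagonal, and
$\mathbb N\to\SU$ is a good moduli space which is an isomorphism over the stable
locus. At a strictly polystable point $E=L'\oplus L'^{-1}$, the stabilizer is
$\Gm$ or $\mathrm{PGL}_2$, and it acts on
$$H^1(\mathfrak{sl}(E))=H^1(L'^2)\oplus H^1(\cO)\oplus H^1(L'^{-2}).$$
The outer summands have the same dimension, so $\mathbb N$ is symmetric. Up to
rescaling the cocharacter, every map $B\Gm\to\mathbb N$ that is nontrivial on
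stabilizers is induced by some $\nu_{L'}$ with $\deg L'=0$. For this map,
$n_\lambda=-2\chi(L'^{-2})=2g-2$. The condition in \ref{q:kirwan} is therefore
that the weights have absolute value at most $g-1$, which is the definition of
$\cD$. Admissibility in the Kirwan resolution now follows from \ref{q:kirwan}.
\end{proof}

\begin{rem}
The arrangement \eqref{eq:main} is that of \cite[Section~4]{ST}. The arrangement
of \cite[Section~3]{ST} follows from it. By Lemma~\ref{lem:dual}(b), we have
$R\Hom(A,X)^\vee\cong R\Hom(X,\theta^{-4}A)[3g-3]$ for $A\in\theta^2\T_a$ and
$X\in\cD_\epsilon$. So the sequence $\theta^{-2}\T_a,\theta^{-1}\T_a,\T_b,\theta\T_b$
is semiorthogonal. An object $X$ left orthogonal to it lies in $\theta^2\T_a$ and
satisfies $R\Hom(X,\theta^{-4}X)=0$, whence $X=0$. Twisting by $\theta$ gives
$\cD_\epsilon=\langle\theta^{-1}\T_a,\T_a,\theta\T_b,\theta^2\T_b\rangle$.
\end{rem}

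\subsection{Proof of generation}\label{sub:gen}

\begin{proof}[Proof of Proposition~\ref{prp:gen}]
Put $(t_{-1},t_0,t_1,t_2)=(a,b,b,a)$, so that the four categories in question are
$\theta^j\T_{t_j}$. Let $\mc G$ be the collection of all objects
$\theta^j\cO(n)\otimes\iota_{k*}P$ on $\cZ$, where $0\le k\le g$,
$P\in D^b(\Sym^kC)$, and
\begin{equation}\label{eq:range}
j\in\{0,1,2\},\qquad n\equiv\epsilon\pmod 2,\qquad n\le t_j,\qquad
2k-2-n\le t_{j-1}.
\end{equation}
Apply Lemma~\ref{lem:push} to $\cL=L(\Delta)$, for which the rank is $2-2k$. It
shows that the image of such an object under $\zeta_*$ is built from objects of
$$\theta^j\T_n\subset\theta^j\T_{t_j}\qquad\text{and}\qquad
\theta^{j-1}\T_{2k-2-n}\subset\theta^{j-1}\T_{t_{j-1}}.$$
Every $X\in\cD_\epsilon$ satisfies $X\cong\zeta_*\zeta^*X$. It therefore suffices
to prove that $\zeta^*X\in\thick(\mc G|_{\cZ^{ss}})$. We use
Proposition~\ref{prp:windows}(d) along $S_k$, for $0\le k\le g$, with the interval
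$$I_k=[-b,\ b+4(g-k)+2].$$
It has $b+2(g-k)+2\ge g\ge k$ elements. Three further hypotheses must be checked.

\smallskip\noindent
\textit{Step 1: $\zeta^*X$ extends to an object $F\in D^b(\cZ_{\le g})$ with
weights in $I_k$ along each $S_k$.}
We extend $X$ across $H_1,\dots,H_g$ in turn. At the $m$-th stage, choose any
extension to $D^b(\Bun_{\le m})$ and take its summand of parity $\epsilon$. The
interval $-I_{g-m}$ has $b+2m+2\ge2m+g$ elements, which exceeds the codimension
of $H_m$. By Proposition~\ref{prp:windows}(c), we can arrange that the weights
along $H_m$ lie in $-I_{g-m}$. Let $\tilde X\in D^b(\Bun_{\le g})$ be the result.

A bundle in the image of $S_k$ is an extension of line bundles of degrees
$\pm(g-k)$, so $\zeta$ maps $\cZ_{\le g}$ into $\Bun_{\le g}$. Put
$F=\zeta^*\tilde X$. Its weights along $S_k$ are the negatives of the weights of
$\tilde X$ at the line bundles $L(D)^{-1}$ of degree $g-k$. They lie in $I_k$ by
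construction if $k<g$, and because $X\in\cD_\epsilon$ if $k=g$.

\smallskip\noindent
\textit{Step 2: every object of $\mc G$ has weights in $I_l$ along $S_l$, for
$0\le l\le g$.}
By Lemma~\ref{lem:strata}, the weights of $\theta^j\cO(n)\otimes\iota_{k*}P$ lie
in
$$[\,2j(g-l)-n,\ \ 2j(g-l)-n+2k\,].$$
This is contained in $I_l$, since \eqref{eq:range} gives $0\le j\le2$, $n\le b$
and $2k-n\le b+2$.

\smallskip\noindent
\textit{Step 3: for the stratum $S_k\subset\cZ_{\le k}$, the collection
$\mc G|_{\cZ_{\le k}}$ contains $i_*p^*P$ for every $P$ of a single weight
$w\in[-b,\ b+4(g-k)+2-2k]$.}
By Lemma~\ref{lem:strata} and Proposition~\ref{prp:windows}(a), the restriction
of $\theta^j\cO(n)$ to $S_k$ is the pullback under $p$ of a line bundle of weight
$2j(g-k)-n$. So we need only find $(j,n)$ satisfying \eqref{eq:range} for which
this weight is $w$. Put
$$n_j=2j(g-k)-w,\qquad n'_j=2k-2-n_j,\qquad\text{so that}\qquad
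n'_{j-1}+n_j=2g-2.$$
We want $j$ with $n_j\le t_j$ and $n_j'\le t_{j-1}$. The two bounds on $w$ say
exactly that $n_0\le t_0$ and $n'_2\le t_1$. Let $j\in\{0,1,2\}$ be minimal with
$n'_j\le t_{j-1}$. If $j=0$, we are done. Otherwise $n'_{j-1}\ge t_{j-2}+2$ by
parity, and \eqref{eq:ab} gives
$$n_j\le2g-4-t_{j-2}=t_j.$$

\smallskip
Now Proposition~\ref{prp:windows}(d) and induction on $k$, starting from
$\cZ_{\le-1}=\varnothing$, show that
$F|_{\cZ_{\le k}}\in\thick(\mc G|_{\cZ_{\le k}})$ for all $k\le g$. Take $k=g$ and
restrict to $\cZ^{ss}$.
\end{proof}

\subsection{Proof of duality}\label{sub:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
The map $S_g\to\SU$ factors through the center $\Sym^gC$. Hence $S_g$ restricts
to a stratum of codimension $g$ over every open subset of $\SU$. Let
$G\in D^b(\cZ^{ss})$ have parity $0$ and weights $<2g$ along $S_g$. Applying
Proposition~\ref{prp:windows}(b) over affine open subsets of $\SU$, we find that
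restriction is an isomorphism
\begin{equation}\label{eq:quant}
\pi_*\zeta_*G\cong f_*G_M .
\end{equation}
Taking $G=\zeta^*F$ proves (a).

The canonical bundle $\det\pr_*\mathfrak{sl}(\cE)$ of $\Bun$ has weight
$8\deg L'$ at $L'$, so it is $\theta^{-4}$. Adjunction for
$\cZ^{ss}\subset\mathbb P(A)$, in the notation of the proof of
Lemma~\ref{lem:push}, gives
$$\omega_{\cZ^{ss}}\cong\theta^{-4}\otimes(\det K_L)^{-1}(-2)\cong\theta^{-3}(-2).$$
Put $\Omega=\theta(-2)[1]$. Then $f^!\cO\cong\Omega_M$ by \ref{q:pic} and
\ref{q:thaddeus}, and $\zeta_*\Omega\cong\cO$ by Lemma~\ref{lem:push}. The weight
of $\Omega$ along $S_g$ is $2$. If $n\le2g-4$, then \eqref{eq:quant} applies both
to $F$ and to $F^\vee\otimes\Omega$. Grothendieck duality for $f$ gives
$$R\mc Hom(\pi_*F,\cO)\cong R\mc Hom(f_*F_M,\cO)\cong f_*(F^\vee\otimes\Omega)_M
\cong\pi_*(F^\vee\otimes\zeta_*\Omega)\cong\pi_*(F^\vee),$$
and each isomorphism is functorial in $F$. The second formula in (b) follows by
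Serre duality on $\SU$.
\end{proof}

\section{Basic window lemmas}\label{sec:windows}

It remains to prove Proposition~\ref{prp:windows}. Part (b) is a case of the
quantization theorem \cite{Tel}, and (c) and (d) are variants of the window
theorem \cite{HL,BFK}. For our strata the usual arguments are short, so we
include them. We keep the notation of Definition~\ref{dfn:stratum}.

\begin{lem}\label{lem:top}
Let $F\in D^b(S)$ have weights $\le w$. Then $p_*F$ has weights $\le w$, and the
restriction map $(p_*F)_w\to F_w$ is an isomorphism. Consequently there is a
morphism $p^*F_w\to F$ which is an isomorphism in weight $w$. If $F$ has no
weights, then $F=0$.
\end{lem}

\begin{proof}
Assume $F\ne0$. Its pullback to the total space of $V_1$ is a nonzero complex
$\tilde F$ of graded $\Sym\,V_1^\vee$-modules on $Y$ with bounded, finitely
generated cohomology. Since $V_1^\vee$ has weight $-2$, there is a largest weight
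$w'$ occurring in this cohomology. By the Koszul resolution of the zero section,
the cone of $\tilde F\to\sigma^*F$ is built from shifts of the complexes
$\tilde F\otimes\bigwedge^qV_1^\vee$ with $q\ge1$. By the relative de Rham
resolution of $\cO_S$ for the $V_0$-torsor $V_1\to S$, the cone of
$p_*F\to\tilde F$ is built from shifts of the complexes
$\tilde F\otimes\bigwedge^qV_0^\vee$ with $q\ge1$. Both cones have weights less
than $w'$. Hence $p_*F$, $\tilde F$ and $\sigma^*F$ have the same largest weight
$w'$ and the same component of that weight. The morphism $p^*F_w\to F$ is
obtained from the counit $p^*p_*F\to F$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $F\in D^b(\cX)$ have weights $\le w$. There are an object
$P\in D^b(Y\times B\Gm)$ of weight $w-2c$ and a morphism $i_*p^*P\to F$ which is
an isomorphism in weight $w$. The weights of $i_*p^*P$ lie in $[w-2c,w]$.
\end{lem}

\begin{proof}
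We have $i^!(-)\cong i^*(-)\otimes\det N_S[-c]$, so we may compute weights using
$i^!$, with a shift by $-2c$. Put $P=(i^!F)_{w-2c}$. Lemma~\ref{lem:top} gives a
morphism $p^*P\to i^!F$ which is an isomorphism in weight $w-2c$. It factors as
$$p^*P\longrightarrow i^!i_*p^*P\xrightarrow{\ i^!\phi\ }i^!F,$$
where $\phi:i_*p^*P\to F$ is its adjoint. As $i$ is a regular embedding, the cone
of the first arrow is built from the objects $p^*P\otimes\bigwedge^qN_S[-q]$ with
$1\le q\le c$, of weights $w-2c-2q$. Thus $i^!i_*p^*P$ has weights in
$[w-4c,w-2c]$, and $i^!\phi$ is an isomorphism in weight $w-2c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:windows}]
(a) We have $R\Gamma(S,F)=R\Gamma(Y,(p_*F)_0)$, so the first claim follows from
Lemma~\ref{lem:top}. For the second, the cone of $p^*F_w\to F$ has no weights and
so vanishes.

(b) Let $\mc I$ be the ideal of $S$. The cohomology of $F$ with support in $S$ is
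the colimit of the complexes $R\Hom(\cO/\mc I^q,F)$. The successive cones are
$$R\Hom(\mc I^q/\mc I^{q+1},F)\cong R\Gamma(S,i^*F\otimes\Sym^qN_S\otimes\det N_S)[-c],
\qquad q\ge0.$$
The coefficients on the right have negative weights, so these vanish by (a).

(c) Replacing $F$ by the cone of the morphism in Lemma~\ref{lem:lower} removes
its largest weight $w$, introduces new weights only in $[w-2c,w-2]$, and does not
change $F|_U$. Apply this repeatedly to $F^\vee$ until its weights are at most
$-u$, and dualize. The weights of $F$ are now at least $u$. Next apply it to $F$
for as long as the largest weight is at least $u+2c$. No weight below $u$ is
introduced, so we end with weights in $[u,u+2c-2]$.

(d) Let $\mathbf W\subset D^b(\cX)$ be the thick subcategory of objects with
weights in $[u,u+2c-2]$. For $A,B\in\mathbf W$, the weights of $A^\vee\otimes B$
are less than $2c$, so restriction to $U$ is fully faithful on $\mathbf W$ by
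(b). If $G$ has weights in $[u,v]$, the second half of the procedure in (c) gives
a morphism $G\to G'$ with $G'\in\mathbf W$. Its cone is built from objects
$i_*p^*P$ with $P$ of a single weight in $[u,v-2c]$, and these belong to $\mc G$.
Hence $G'|_U\cong G|_U$, and $G\in\thick(\mc G)$ if and only if
$G'\in\thick(\mc G)$.

Put $\mathbf A=\thick\{G':G\in\mc G\}\subset\mathbf W\cap\thick(\mc G)$. This
category is idempotent complete and restriction is fully faithful on it, so its
essential image in $D^b(U)$ is thick. The image contains $\mc G|_U$, and
therefore contains $F|_U\cong F'|_U$. Full faithfulness on $\mathbf W$ gives
$F'\in\mathbf A$, and so $F\in\thick(\mc G)$.
\end{proof}

\end{document}
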